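# Local derivations of perfect Lie algebras and a Kadison–Johnson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a complex Lie algebra of finite dimension at least two. We prove that every local derivation from $L$ into every finite-dimensional module is a derivation if and only if $L$ has no subalgebra of codimension one. For perfect Lie algebras, the only obstruction comes from the simple $\mathfrak{sl}_2$-modules of dimensions $4,6,8,\dots$. If none of these is a chief factor, every local derivation is a derivation, and every local automorphism splits into a homomorphic and an anti-homomorphic part. The result on derivations extends to perfect Leibniz algebras. We also prove that local derivations are derivations on all Kac–Moody algebras, all Lie algebras graded by a finite reduced root system, and all simple locally finite Lie algebras.

## 1. Introduction

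We work over $\mathbb C$. Let $M$ be a module over a Lie algebra $L$. A *derivation* is a linear map $d:L\to M$ with $d([x,y])=x\,d(y)-y\,d(x)$. The maps $d_m(x)=xm$ are the *inner* derivations. A linear map $\delta:L\to M$ is a *local derivation* if for each $x\in L$ there is a derivation $d$ with $\delta(x)=d(x)$. It is *proper* if it is not a derivation. For $M=L$ we write $\operatorname{Der}(L)$ and $\operatorname{LocDer}(L)$. *Local automorphisms* are linear maps that agree at each point with some automorphism.

These notions are due to Kadison [13] and Larson and Sourour [15]. For operator algebras the definitive result is that of Kadison and Johnson [11]: every local derivation from a C\*-algebra into any Banach bimodule is a derivation. The basic problem in the Lie setting is to determine which algebras obey such a local-to-global principle.

### Previous results

Atajonov, Khudoyberdiyev and Yusupov [2] recently showed that every non-abelian finite-dimensional nilpotent Lie algebra has a proper local derivation, and a local automorphism that is not an automorphism. The positive results closest to ours are the following.

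* Ayupov and Kudaybergenov [3] proved $\operatorname{LocDer}=\operatorname{Der}$ for semisimple Lie algebras. This was extended to simple and semisimple Leibniz algebras in [4, 14].
* Costantini [8] proved that local automorphisms of simple Lie algebras are automorphisms or anti-automorphisms.
* Perfect Lie algebras with nonzero radical have been treated one family at a time. Ding [9] settled the Euclidean algebras in 2026, and lists earlier work on Schrödinger and conformal Galilei algebras.
* Local derivations into finite-dimensional modules were described for $\mathfrak{sl}_2$ by Wang, Tang and Li (see the account in [2]). In the dual language of zero action determined modules, Brešar, Guo, Liu, Lü and Zhao [7, §6] had shown that the bad simple $\mathfrak{sl}_2$-modules of finite dimension are those of even dimension at least four.
* Ayupov, Kudaybergenov and Yusupov [5] treated the split simple locally finite Lie algebras.

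### New results

Our first theorem determines all finite-dimensional Lie algebras that satisfy the analogue of the Kadison–Johnson theorem.

**Theorem A.** *For a Lie algebra $L$ with $2\le\dim L<\infty$, the following are equivalent.*

1. *Every local derivation from $L$ into every finite-dimensional $L$-module is a derivation.*
2. *$L$ has no subalgebra of codimension one.*
3. *$L=[L,L]$, and $L$ has no quotient isomorphic to $\mathfrak{sl}_2$.*

We can also allow quotients $\mathfrak{sl}_2$. Let $V(k)$ be the simple $\mathfrak{sl}_2$-module of dimension $k+1$. A simple $L$-module is *of $\mathfrak{sl}_2$-type* if it is the pullback of some $V(k)$, $k\ge1$, along a surjection $L\to\mathfrak{sl}_2$. It is **exceptional** if in addition $k$ is odd and $k\ge3$. The *chief factors* of $L$ are the composition factors of its adjoint module.

Call a linear bijection $\varphi$ of $L$ *standard* if $L=L_++L_-$ for commuting perfect ideals $L_\pm$, possibly zero, such that
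$$\varphi[x,y]=\pm[\varphi x,\varphi y]\qquad(x\in L_\pm,\ y\in L).$$

**Theorem B.** *For a finite-dimensional perfect Lie algebra $L$, the following are equivalent.*

1. *No chief factor of $L$ is exceptional.*
2. *On $L$ and on each of its quotients, every local derivation is a derivation.*
3. *On $L$ and on each of its quotients, every local automorphism is standard.*

Condition 1 is automatic, whatever the radical, when the Levi factor has no ideal $\mathfrak{sl}_2$. It also holds for every semisimple algebra. If the Levi factor is simple, one of $L_\pm$ is solvable and hence zero, so a standard map is an automorphism or an anti-automorphism. Thus Theorem B extends the results quoted from [3, 8, 9].

**Theorem C.** *Let $A$ be a finite-dimensional perfect right Leibniz algebra, and let $L$ be its largest Lie quotient. If $\operatorname{LocDer}(L)=\operatorname{Der}(L)$, in particular if $L$ has no exceptional chief factor, then $\operatorname{LocDer}(A)=\operatorname{Der}(A)$.*

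**Theorem D.** *The equality $\operatorname{LocDer}(L)=\operatorname{Der}(L)$ holds for:*

1. *the Kac–Moody algebra of any generalized Cartan matrix;*
2. *every Lie algebra graded by a finite irreducible reduced root system, including $\mathfrak g\otimes R$ for $\mathfrak g$ finite-dimensional simple and $R$ any unital commutative associative algebra;*
3. *every simple locally finite Lie algebra.*

The common source of these results is Theorem 3.1. Its proof does not require computing the derivations of $L$. The key point is that the failure of the Leibniz rule for a local derivation is again a local derivation in each variable. After a normalization, this forces it to commute with a semisimple subalgebra in each variable separately, and then it must vanish.

We do not decide whether $\operatorname{LocDer}(L)=\operatorname{Der}(L)$ for every individual $L$ that is non-perfect or has an exceptional chief factor.

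## 2. Two lemmas on reductive Lie algebras

Let $\mathfrak r=\mathfrak s\oplus\mathfrak z$ be a finite-dimensional reductive Lie algebra, with $\mathfrak s$ semisimple and $\mathfrak z$ the centre. All modules in this section are finite-dimensional. Let $S$ be the simply connected group of $\mathfrak s$, and fix a Cartan subalgebra $\mathfrak t\supseteq\mathfrak z$.

An element of $\mathfrak r$ is *semisimple* if it is $S$-conjugate into $\mathfrak t$. A *test element* is an element that is semisimple or lies in $\mathfrak s$.

Weights and roots are elements of $\mathfrak t^*$. We write $e_\alpha$ for root vectors, $h_\alpha$ for coroots, and $|\mu|$ for the Killing norm of the restriction of a weight $\mu$ to $\mathfrak t\cap\mathfrak s$.

**Observation.** Suppose that a nonzero multiple of a simple root $\alpha$ is dominant. Then $\alpha$ is orthogonal to all other simple roots. Hence $\mathfrak r=\mathfrak s_\alpha\oplus\mathfrak r^\alpha$ is a sum of ideals with $\mathfrak s_\alpha\cong\mathfrak{sl}_2$.

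Suppose further that a simple module $U$ contains a nonzero vector $u$, of weight in $\mathbb C\alpha$, killed by $e_\beta$ for all simple $\beta\ne\alpha$. Then $u$ is a highest weight vector of weight zero for $\mathfrak r^\alpha$, so $\mathfrak r^\alpha u=0$. The $\mathfrak r^\alpha$-invariants form a submodule, so $\mathfrak r^\alpha U=0$. The same holds with $e_{-\beta}$ in place of $e_\beta$.

**Lemma 2.1.** *Let $V,W$ be simple $\mathfrak r$-modules with $\mathfrak sV\ne0$ and $W$ not exceptional. If a linear map $T:V\to W$ satisfies $T(aV)\subseteq aW$ for every test element $a$, then $T$ commutes with $\mathfrak s$.*

*Proof.* The space $E$ of such maps is $S$-stable, and $\mathfrak z$ acts on it by scalars. So it is a completely reducible submodule of $\operatorname{Hom}(V,W)$. We have:

$(*)$ *If $T\in E$, $u\in V_\mu$ and $0\ne Tu\in W_\nu$, then $\mu\in\mathbb C\nu$.*

Otherwise, choose $a\in\mathfrak t$ with $\nu(a)=0\ne\mu(a)$. Then $u\in aV$, and so $Tu\in aW\cap W_\nu=0$.

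Suppose that $\mathfrak s$ acts nontrivially on a simple submodule $E_1\subseteq E$. Let $T\in E_1$ be a highest weight vector, of weight $\gamma\ne0$. Let $v\in V$ be a lowest weight vector, of weight $\lambda\neq0$. The map $T$ commutes with the positive root vectors, and these generate $V$ from $v$. Hence $w=Tv\ne0$. By $(*)$, the weight of $w$ is
$$\lambda+\gamma=c\lambda,\qquad c\ne0,1.$$

Choose a simple root $\alpha$ with $\lambda(h_\alpha)\ne0$, and let $(e,h,f)$ be its $\mathfrak{sl}_2$-triple. Since $hw\ne0$, at least one of
$$ew=T(ev),\qquad fw=(f\cdot T)(v)$$
is nonzero. By $(*)$, either $\lambda+\alpha\in\mathbb C(c\lambda+\alpha)$ or $\lambda\in\mathbb C(c\lambda-\alpha)$. Both are impossible if $\lambda$ and $\alpha$ are linearly independent. Therefore $\lambda,\gamma\in\mathbb C\alpha$.

By the Observation, $\mathfrak r^\alpha$ kills $V$ and $E_1$. It then kills $W$, which is a quotient of $E_1\otimes V$. So $V=V(m)$, $E_1=V(d)$ and $W=V(k)$, with $m,d\ge1$. The vector $w$ has $h$-weight $d-m$. By hypothesis, $k$ is even or $k=1$.

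Suppose $k$ is even, and put $j=|d-m|/2$. If $d\ge m$, then $(f^j\cdot T)(v)=f^jw$ is a nonzero vector of weight zero. If $d<m$, the same is true of $T(e^jv)=e^jw$. The arguments $v$ and $e^jv$ have the nonzero $h$-weights $-m$ and $-d$, respectively. This contradicts $(*)$.

Suppose $k=1$. The nonzero $e$-stable space $T(V)$ contains a highest weight vector $w_+$ of $W$. It is the image of a vector of $h$-weight $1-d<m$, and such a vector lies in $fV$. But $w_+\notin fW$. This contradicts $T(fV)\subseteq fW$. ∎

**Lemma 2.2.** *Let $W$ be a simple $\mathfrak r$-module that is not exceptional. If a linear map $\delta:\mathfrak r\to W$ satisfies $\delta(a)\in aW$ for every test element $a$, then $\delta$ is an inner derivation.*

*Proof.* Test elements span $\mathfrak r$, so we may assume that $W$ is nontrivial. The maps in question form a submodule $E\subseteq\operatorname{Hom}(\mathfrak r,W)$. It contains the module of inner derivations, which is isomorphic to $W$. It suffices to show that $\dim E\le\dim W$.

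**Case 1: $W$ is of $\mathfrak{sl}_2$-type.** This case is equivalent to results of [7, §6]; we give a short proof. The kernel of $\mathfrak r\to\mathfrak{sl}_2$ is spanned by test elements, so it is killed by all $\delta\in E$. We may therefore take $\mathfrak r=\mathfrak{sl}_2$ and $W=V(k)$.

If $k=1$, then $\operatorname{Hom}(\mathfrak r,W)=V(3)\oplus V(1)$. The submodule $E$ is proper because $fW\ne W$. Hence $E\cong V(1)$.

If $k$ is even, the number of simple summands of $E$ is the dimension of its zero weight space $E_0$. Let $\delta\in E_0$. Then $\delta(h)\in W_0\cap hW=0$ and $\delta(e)\in W_2=eW_0$. After subtracting $d_w$ with $w\in W_0$, we have $\delta(h)=\delta(e)=0$.

For $g$ in a dense subset of $SL_2$, the conjugate $gh$ lies outside $\mathbb Ch+\mathbb Ce$. For these $g$, the vector $\delta(gh)$ is a nonzero scalar times $\delta(f)$, so $g^{-1}\delta(f)\in hW$. By density this holds for all $g$. Thus $\delta(f)$ generates a submodule contained in $hW\ne W$, and $\delta(f)=0$. Hence $\dim E_0=1$.

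**Case 2: $W$ is not of $\mathfrak{sl}_2$-type.** For a simple module $U$, put $U^\times=\bigoplus_{\mu\ne0}U_\mu$. Call a $\mathfrak t$-stable subspace $K\subseteq U^\times$ *closed* if $e_\alpha K_\mu\subseteq K$ whenever the root $\alpha$ and the weight $\mu$ are linearly independent.

*Claim. If $U$ is simple, nontrivial and not of $\mathfrak{sl}_2$-type, then its only nonzero closed subspace is $U^\times$.*

Let $K\neq0$ be closed. Choose $0\ne u\in K_\mu$ with $|\mu|$ maximal, and choose simple roots for which $\mu$ is dominant. If a simple root $\alpha$ is independent of $\mu$, then $e_\alpha u\in K$ and $|\mu+\alpha|>|\mu|$. So $e_\alpha u=0$. If some simple root were proportional to $\mu$, the Observation would now make $U$ of $\mathfrak{sl}_2$-type. Hence $\mu$ is independent of each simple root, and $u$ is a highest weight vector.

Let $\tau$ be in the Weyl group and let $\alpha$ be simple. Each weight $\tau\mu-j\tau\alpha$ is independent of $\tau\alpha$. So $U_{\tau\mu}\subseteq K$ implies
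$$U_{\tau s_\alpha\mu}=e_{-\tau\alpha}^{\,\mu(h_\alpha)}U_{\tau\mu}\subseteq K.$$
Thus every nonzero closed subspace contains all extremal weight spaces.

The annihilator of $K$ in $(U^*)^\times$ is also closed, and $U^*$ satisfies the hypotheses of the Claim. If this annihilator were nonzero, it would contain the extremal weight space $(U^*)_{-\mu}$. That space pairs nontrivially with $U_\mu\subseteq K$. So the annihilator is zero, which proves the Claim.

Now let $\delta\in E$. The $W_\mu$-component of $\delta|_{\mathfrak t}$ vanishes on $\ker\mu$. Hence there is a unique $\rho(\delta)\in W^\times$ with
$$\delta(a)=a\,\rho(\delta)\qquad(a\in\mathfrak t).$$
The linear map $\rho$ preserves weights. Suppose $\delta\in E_\mu$ and $\alpha$ is independent of $\mu$. Choose $a\in\mathfrak t$ with $\alpha(a)=0\ne\mu(a)$. Then $(e_\alpha\cdot\delta)(a)=e_\alpha\delta(a)$, which gives $\rho(e_\alpha\cdot\delta)=e_\alpha\rho(\delta)$.

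Put $U=W^*$, and let $\rho^*:U^\times\to E^*$ be the transpose. It preserves weights, and
$$\rho^*(e_\alpha\xi)=e_\alpha\rho^*(\xi)\qquad\text{for }\xi\in U_\nu\text{ and }\alpha\text{ independent of }\nu.$$
Let $\xi_0$ be a highest weight vector of $U$. By the Observation, its weight is independent of each simple root. So $\rho^*(\xi_0)$ is killed by all simple root vectors. It therefore generates a submodule $Q\subseteq E^*$ that is zero or isomorphic to $U$.

The preimage of $Q$ under $\rho^*$ is closed and contains $\xi_0$. By the Claim, $\rho^*(U^\times)\subseteq Q$. The annihilator of $Q$ in $E$ is thus an $S$-stable space of maps that vanish on $\mathfrak t$. These maps vanish on all conjugates of $\mathfrak t$, and so are zero. Hence $\dim E=\dim Q\le\dim W$. ∎

## 3. The rigidity theorem

In this section $L$ and $M$ may have any dimension. We write $M^{\mathfrak s}$ and $M^{\mathfrak r}$ for spaces of invariants.

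**Theorem 3.1.** *Let $\mathfrak r=\mathfrak s\oplus\mathfrak z$ be a finite-dimensional reductive subalgebra of $L$. Let $P$ be the ideal generated by $\mathfrak s$, and let $M$ be an $L$-module. Assume:*

* *(i) $L$ and $M$ are sums of finite-dimensional simple $\mathfrak r$-modules, and no simple $\mathfrak r$-submodule of $M$ is exceptional;*
* *(ii) $L=P+\mathfrak z$;*
* *(iii) $L$ is generated by elements that act locally finitely on both $L$ and $M$.*

*Then every local derivation $L\to M$ is a derivation.*

*Proof.* Let $\mathcal L$ be the space of local derivations $L\to M$. Put
$$\mathcal L_0=\{\delta\in\mathcal L:\delta(\mathfrak s)=0\},\qquad N=[\mathfrak s,L].$$
Then $L=L^{\mathfrak s}\oplus N$ and $\mathfrak s\subseteq N=[\mathfrak s,N]$. Fix a decomposition of $M$ into simple $\mathfrak r$-modules.

**Step 1: $\mathcal L$ is stable under the action $(x\cdot\delta)(y)=x\delta(y)-\delta([x,y])$ of $L$.**

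For the finite-dimensional adjoint case, compare [10]. Let $x$ act locally finitely on $L$ and $M$. The transformation
$$\delta\longmapsto\delta_t=e^{tx}\circ\delta\circ e^{-t\operatorname{ad}x}$$
preserves derivations, and hence local derivations. Fix $\delta\in\mathcal L$ and $y\in L$. The curve $\delta_t(y)$ is analytic and stays in a finite-dimensional subspace of $M$. It lies in the linear space $\{d(y):d\text{ a derivation}\}$. So does its derivative at $0$, which is $(x\cdot\delta)(y)$.

Thus $x\cdot\mathcal L\subseteq\mathcal L$. The elements with this property form a subalgebra, which is $L$ by (iii).

**Step 2: restriction to $\mathfrak r$.**

We have $H^1(\mathfrak r,W)=0$ for every nontrivial finite-dimensional simple module $W$. Derivations into a trivial module vanish on $\mathfrak s$. Hence every $\delta\in\mathcal L$ satisfies
$$\delta(a)\in aM+M^{\mathfrak r}\quad(a\in\mathfrak r),\qquad \delta(a)\in aM\quad(a\in\mathfrak s).\tag{1}$$
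Only finitely many components of $\delta|_{\mathfrak r}$ are nonzero. Applying Lemma 2.2 to those in nontrivial summands, we find $m\in M$ with
$$(\delta-d_m)(\mathfrak s)=0,\qquad(\delta-d_m)(\mathfrak r)\subseteq M^{\mathfrak r}.\tag{2}$$
In particular $\delta|_{\mathfrak r}$ is a derivation. It also follows that we need only prove the theorem for $\delta\in\mathcal L_0$.

**Step 3: every $\delta\in\mathcal L_0$ satisfies**
$$\delta(\mathfrak z)\subseteq M^{\mathfrak s},\qquad\delta([a,x])=a\delta(x)\quad(a\in\mathfrak s,\ x\in N).\tag{3}$$

For $\delta\in\mathcal L_0$, the vector $m$ in (2) lies in $M^{\mathfrak s}$. So $d_m$ lies in $\mathcal L_0$ and satisfies (3). Subtracting it, we may assume $\delta(\mathfrak r)\subseteq M^{\mathfrak r}$. This gives the first assertion.

Let $V\subseteq N$ be a simple $\mathfrak r$-submodule, so that $\mathfrak sV=V$. Let $T:V\to W$ be the component of $\delta|_V$ in a simple summand $W$ of $M$. For $a\in\mathfrak r$ and $x\in V$,
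$$\delta([a,x])=(x\cdot\delta)(a)-x\delta(a).\tag{4}$$
By Step 1, the inclusions (1) apply to $x\cdot\delta$. For $a\in\mathfrak s$ we have $\delta(a)=0$, so (4) gives $T(aV)\subseteq aW$. If $W$ is trivial, this already shows that $T=0$.

Suppose that $W$ is nontrivial and $a\in\mathfrak r$ is semisimple. Let $x\in V$ satisfy $[a,x]=\lambda x$ with $\lambda\ne0$. Since $a\delta(a)=0$, we have $a(x\delta(a))=\lambda x\delta(a)$. So $x\delta(a)\in aM$, and (1) and (4) give $Tx\in aW$. These eigenvectors span $aV$.

Thus $T(aV)\subseteq aW$ for every test element. By Lemma 2.1, $T$ commutes with $\mathfrak s$. This proves (3).

**Step 4: the Leibniz rule on $N\times N$.**

Let $\delta\in\mathcal L_0$. Define its defect, a skew-symmetric bilinear map, by
$$B(x,y)=x\delta(y)-y\delta(x)-\delta([x,y]).$$
By Step 1,
$$B_x:=B(x,\cdot)=x\cdot\delta-d_{\delta(x)}\in\mathcal L\qquad(x\in L).$$
For $a\in\mathfrak s$ we have $B_x(a)=\delta([a,x])-a\delta(x)$. So (3) shows that
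$$B_x\in\mathcal L_0\qquad(x\in N+\mathfrak z).\tag{5}$$

Now apply (3) to the maps $B_x$ and use skew-symmetry. For $x,y\in N$ and $a\in\mathfrak s$ we get
$$B([a,x],y)=aB(x,y)=B(x,[a,y]).$$
Consequently, for $a,b\in\mathfrak s$,
$$ab\,B(x,y)=B([a,x],[b,y])=ba\,B(x,y).$$
Hence $B(x,[[a,b],y])=[a,b]B(x,y)=0$. Since $[[\mathfrak s,\mathfrak s],N]=N$, we conclude that
$$B(N,N)=0.\tag{6}$$

**Step 5: the Leibniz rule everywhere.**

Put $X=N+[N,N]\subseteq P$. Since $[L^{\mathfrak s},N]\subseteq N$, the space $X$ is stable under $L^{\mathfrak s}$. Moreover,
$$[N,X]\subseteq[N,N]+[N,L^{\mathfrak s}]\subseteq X.$$
So $X$ is an ideal containing $\mathfrak s$, and $P=N+[N,N]$. Equation (6) holds for the defect of every element of $\mathcal L_0$. It therefore implies:

$(**)$ *A local derivation that vanishes on $N$ vanishes on $P$.*

Applying $(**)$ to $B_x$ for $x\in N$ gives $B(N,P)=0$.

Let $z\in\mathfrak z$ and $x\in N$. By (5) and (3), we have $B_x(z)\in M^{\mathfrak s}$ and $B_z(x)\in\mathfrak sM$. These two spaces meet in zero, so $B(x,z)=0$. By (ii), $B(N,L)=0$.

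We can now apply $(**)$ to $B_y$ for every $y\in L$, which gives $B(L,P)=0$. Finally, $B(\mathfrak z,\mathfrak z)=0$ by Step 2. Hence $B=0$. ∎

**Corollary 3.2.** *Let $L$ be a finite-dimensional perfect Lie algebra, and let $M$ be a finite-dimensional module with no exceptional composition factor. Then every local derivation $L\to M$ is a derivation.*

*Proof.* Take $\mathfrak r=\mathfrak s$ to be a Levi subalgebra. The quotient $L/P$ is solvable and perfect, so $P=L$. The radical of a perfect Lie algebra kills every finite-dimensional simple module. So the simple $\mathfrak s$-summands of $M$ are the restrictions of its composition factors, and none is exceptional. Apply Theorem 3.1. ∎

## 4. Proof of Theorem A

We first record the known obstruction [7, §6] in explicit form.

**Lemma 4.1.** *If $W$ is an exceptional $L$-module, there is a linear map $\delta:L\to W$ that satisfies $\delta(x)\in xW$ for all $x$ and is not a derivation.*

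*Proof.* We may assume $L=\mathfrak{sl}_2$ and $W=\operatorname{Sym}^k\mathbb C^2$, with $k\ge3$ odd. Let $a\mapsto\hat a$ be a module isomorphism $\mathfrak{sl}_2\to\operatorname{Sym}^2\mathbb C^2$. For $q\in\operatorname{Sym}^{k-2}\mathbb C^2$, put $\delta_q(a)=q\hat a$.

If $a\neq0$ is semisimple, then $aW=W$ because $k$ is odd. If $a\ne0$ is nilpotent, then $\hat a=\ell^2$ for some $\ell\in\mathbb C^2$, and $aW=\ell\operatorname{Sym}^{k-1}\mathbb C^2$. In both cases $\delta_q(a)\in aW$.

The maps $\delta_q$ form a submodule of $\operatorname{Hom}(\mathfrak{sl}_2,W)$ isomorphic to $V(k-2)$. All derivations are inner, and they form a submodule isomorphic to $V(k)$. So $\delta_q$ is not a derivation when $q\ne0$. ∎

*Proof of Theorem A.*

**2 ⇔ 3.** A surjection onto $\mathbb C$ or $\mathfrak{sl}_2$ gives a subalgebra of codimension one, namely the preimage of zero or of a Borel subalgebra. For the converse we use a classical theorem of Lie (see [1]). It states that if a subalgebra has codimension one, and $J$ is the largest ideal of $L$ inside it, then $L/J$ is one-dimensional, two-dimensional non-abelian, or $\mathfrak{sl}_2$. Each case contradicts 3.

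**3 ⇒ 1.** The algebra $L$ has no exceptional modules, so Corollary 3.2 applies.

**1 ⇒ 3.** Lemma 4.1 excludes a quotient $\mathfrak{sl}_2$. Suppose that $L$ is not perfect, and let $\chi:L\to\mathbb C$ be a nonzero homomorphism. Since $\dim L\ge2$, there is a nonzero $y\in\ker\chi$. By Ado's theorem there are a finite-dimensional module $V$ and $v\in V$ with $yv\ne0$. Put $n=\dim V$ and
$$M=V\otimes\mathbb C[t]/(t^{n+1}).$$
Let $x\in L$ act on $M$ as $x_V+\chi(x)t$, where $x_V$ is its action on $V$. Define
$$\delta(x)=\chi(x)\,v\otimes t^n.$$

If $\chi(x)=0$, then $\delta(x)=0$. Otherwise $\det(x_V+\chi(x)t)$ is a polynomial of degree $n$. In $\mathbb C[t]/(t^{n+1})$ it is a unit times $t^j$ for some $j\le n$. The adjugate identity gives $t^jM\subseteq xM$, and so $\delta(x)\in xM$. Thus $\delta$ is a local derivation.

If $\chi(x)=1$, then $\delta([y,x])=0$, whereas $y\delta(x)-x\delta(y)=yv\otimes t^n\ne0$. So $\delta$ is proper. ∎

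## 5. Local automorphisms and Theorem B

**Proposition 5.1.** *Let $L$ be a finite-dimensional perfect Lie algebra with $\operatorname{LocDer}(L)=\operatorname{Der}(L)$. Then every local automorphism $\varphi$ of $L$ is standard.*

*Proof.* The map $\varphi$ is injective, hence bijective.

**Step 1: $\varphi$ normalizes $\operatorname{ad}L$.** Let $D\in\operatorname{Der}(L)$ and $x\in L$. The curve $\varphi(e^{tD}x)$ lies in the $\operatorname{Aut}(L)$-orbit of $\varphi x$. This orbit is a smooth locally closed subvariety, and its tangent space at $\varphi x$ is $\operatorname{Der}(L)\varphi x$. So $\varphi Dx\in\operatorname{Der}(L)\varphi x$ for all $x$.

This says that $\varphi D\varphi^{-1}$ is a local derivation, and hence a derivation. Thus conjugation by $\varphi$ is an automorphism of $\operatorname{Der}(L)$. In particular, $J=\varphi(\operatorname{ad}L)\varphi^{-1}$ is an ideal of $\operatorname{Der}(L)$.

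The vectors $Dx$ with $D\in J$ and $x\in L$ span $\varphi[L,L]=L$. Since $\operatorname{ad}(Dx)=[D,\operatorname{ad}x]\in J$, we get $\operatorname{ad}L\subseteq J$. The dimensions agree, so $J=\operatorname{ad}L$.

**Step 2: passage to $L/Z$.** Let $Z$ be the centre and put $\bar L=L/Z\cong\operatorname{ad}L$. Conjugation by $\varphi$ gives an automorphism $\sigma$ of $\bar L$ with
$$\varphi[x,y]=[\sigma\bar x,\varphi y]\qquad(x,y\in L),\tag{7}$$
where the bracket on the right is the action of $\bar L$ on $L$.

The map $\varphi$ preserves $Z$ and induces a local automorphism $\bar\varphi$ of $\bar L$. Then $c=\sigma^{-1}\bar\varphi$ is a local automorphism of $\bar L$. By (7) and skew-symmetry,
$$c[u,v]=[u,cv]=[cu,v]\qquad(u,v\in\bar L).$$
So the eigenspaces and generalized eigenspaces of $c$ are ideals. The algebra $\bar L$ is the direct sum of the generalized eigenspaces, and each of them is perfect.

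**Step 3: $c^2=1$.** Let $H\ne0$ be the generalized eigenspace for an eigenvalue $\lambda$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in a Levi subalgebra of $H$. Since $c$ is a local automorphism, the operator $\operatorname{ad}(ch)=c\circ\operatorname{ad}h$ is conjugate to $\operatorname{ad}h$.

The eigenvalues of $\operatorname{ad}h$ are integers, not all zero. Those of $c\circ\operatorname{ad}h$ are the same integers multiplied by $\lambda$. Hence $\lambda=\pm1$.

Also, $c\circ\operatorname{ad}h$ is diagonalizable. So $c$ is diagonalizable on the $2$-eigenspace of $\operatorname{ad}h$, and therefore $ce=\lambda e$. The ideal $\ker(c-\lambda)$ thus contains a Levi subalgebra of $H$. Since $H$ is perfect, this ideal is $H$. We obtain $\bar L=H_+\oplus H_-$ with $c=\pm1$ on $H_\pm$.

**Step 4: lifting.** Let $\hat H_\pm\subseteq L$ be the preimages of $H_\pm$, and put $L_\pm=[\hat H_\pm,\hat H_\pm]$. Then $\hat H_\pm=L_\pm+Z$, so $L_\pm$ are perfect ideals. They commute, by the Jacobi identity and the inclusion $[\hat H_+,\hat H_-]\subseteq Z$. Hence $L=[L,L]=L_++L_-$.

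For $x\in L_\pm$ we have $\sigma\bar x=\pm\bar\varphi\bar x$. So (7) gives $\varphi[x,y]=\pm[\varphi x,\varphi y]$. ∎

*Proof of Theorem B.* Condition 1 passes to quotients. So 1 ⇒ 2 follows from Corollary 3.2, and 2 ⇒ 3 from Proposition 5.1.

Suppose that 1 fails. Then some quotient $Q$ has a minimal ideal $W$ that is an exceptional module. The image of $W$ in $Q/C_Q(W)\cong\mathfrak{sl}_2$ is zero, because $W$ is a simple module of dimension at least four. So $W$ is abelian.

Take $\delta:Q\to W$ as in Lemma 4.1, and put $\Phi=\operatorname{id}+\delta$. For each $x$ there is $w\in W$ with
$$\Phi(x)=x+[x,w]=e^{-\operatorname{ad}w}x.$$
So $\Phi$ is a local automorphism. It is not an automorphism, since $[W,W]=0$ and $\delta$ is not a derivation.

Suppose that $\Phi$ were standard, with $Q=Q_++Q_-$. It induces the identity on $Q/W$, which forces $Q_-=[Q_-,Q_-]\subseteq W$. Then $Q_-=0$ and $\Phi$ is an automorphism, a contradiction. So 3 fails. ∎

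**Corollary 5.2.** *The least dimension of a perfect Lie algebra with $\operatorname{LocDer}\ne\operatorname{Der}$ is seven. The only example of that dimension is $\mathfrak{sl}_2\ltimes V(3)$.*

*Proof.* By Theorem B, such an algebra has a quotient $\mathfrak{sl}_2$ and an exceptional chief factor in its radical. That factor has dimension at least four, which gives the bound and the uniqueness. Lemma 4.1 gives a proper local derivation of $\mathfrak{sl}_2\ltimes V(3)$. ∎

## 6. Proof of Theorem C

The algebra $A$ satisfies $[x,[y,z]]=[[x,y],z]-[[x,z],y]$. The span $I$ of the squares $[x,x]$ is an ideal with $[A,I]=0$, and $L=A/I$ is perfect. Let $\pi:A\to L$ be the projection.

The formula $\theta(\pi y)x=-[x,y]$ defines a homomorphism $\theta:L\to\operatorname{Der}(A)$. It makes $A$ an $L$-module and $\pi$ a module map. Derivations and local derivations of $A$ preserve $I$. A linear map $D$ that preserves $I$ induces a map $\bar D$ on $L$, and $D$ is a derivation exactly when
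$$[D,\theta(y)]=\theta(\bar Dy)\qquad(y\in L).\tag{8}$$

As in Step 1 of Theorem 3.1, $\operatorname{LocDer}(A)$ is an $L$-module under $y\cdot T=[\theta(y),T]$. Let $K$ be the submodule of those $T$ with $T(A)\subseteq I$. Applying (8) to a derivation that agrees with $T$ at $x$, we obtain:

$(\dagger)$ *If $T\in K$ and $x\in A$, then $Tx=Dx$ for some operator $D$ that commutes with $\theta(\pi x)$.*

**Claim: $L$ acts trivially on $K$.**

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $L$. Subscripts denote $h$-eigenspaces. Choose lifts $\tilde h\in A_0$ and $\tilde e\in A_2$ of $h$ and $e$. Let $T\in K$. We use the identity
$$T(y\cdot x)=y\cdot Tx-(y\cdot T)x.\tag{9}$$

*(a) $T(A_j)\subseteq A_j+A_0$ for $j\ne0$.* Operators commuting with $\theta(h)$ preserve each $A_j$. By $(\dagger)$, every element of $K$ maps $\tilde h$ into $A_0$, and maps $\tilde h+I_j$ into $A_0+A_j$. So $T(I_j)\subseteq A_0+A_j$. By (9), also $T(L_j\cdot\tilde h)\subseteq A_0+A_j$. Finally, $A_j=I_j+L_j\cdot\tilde h$.

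*(b) $T(A_j)\subseteq A_{>0}$ for $j>0$.* By $\mathfrak{sl}_2$-theory, an operator commuting with $\theta(e)$ is a sum of operators of nonnegative $h$-weight. By $(\dagger)$, every element of $K$ maps $\tilde e$ into $A_{\ge2}$, and maps $\tilde e+I_j$ into $A_{>0}$. Together with (9), this shows that $T$ maps $I_j+L_{j-2}\cdot\tilde e$ into $A_{>0}$. This space is $A_j$, because $[L_{j-2},e]=L_j$.

*(c) $T(A_0)\subseteq A_0$.* Let $x\in A_0$ be close to $\tilde h$. Then $\theta(\pi x)$ preserves each $A_j$, and its spectrum on $A_0$ is disjoint from its spectrum on the other $A_j$. Operators commuting with it therefore preserve $A_0$. By $(\dagger)$, $Tx\in A_0$. Such $x$ span $A_0$.

By (a) and (b), $T(A_j)\subseteq A_j$ for $j>0$. The triple $(f,-h,e)$ gives the same for $j<0$. With (c), this shows that $h$ acts trivially on $K$. The kernel of the action on $K$ is thus an ideal containing a Levi subalgebra. Since $L$ is perfect, the Claim follows.

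Now let $\Delta\in\operatorname{LocDer}(A)$. Then $\bar\Delta$ is a local derivation of $L$, hence a derivation. Put
$$\beta(y)=[\Delta,\theta(y)]-\theta(\bar\Delta y)\qquad(y\in L).$$
This is a local derivation of $A$ that induces zero on $L$, so $\beta(y)\in K$. The Jacobi identity and the Claim give
$$\beta([y,z])=[\beta(y),\theta(z)]+[\theta(y),\beta(z)]=0.$$
Since $L$ is perfect, $\beta=0$. By (8), $\Delta$ is a derivation. ∎

## 7. Proof of Theorem D

In each case we apply Theorem 3.1 with $M=L$.

**1. Kac–Moody algebras.** Let $L$ be generated by $\mathfrak h$ and the $e_i,f_i$ as in [12], with linearly independent simple roots $\alpha_i\in\mathfrak h^*$. Choose one vertex in each connected component of the Dynkin diagram. Let $\mathfrak s$ be the sum of the corresponding copies of $\mathfrak{sl}_2$, and put $\mathfrak r=\mathfrak s+\mathfrak h$. This subalgebra is reductive.

The algebra $\mathfrak h$ acts diagonalizably on $L$, and all $e_i,f_i$ act locally nilpotently. This gives (iii), and shows that $L$ is a sum of finite-dimensional simple $\mathfrak r$-modules. An exceptional summand would have highest weight $k\alpha_i/2$ with $k$ odd. That weight is not in the root lattice, so (i) holds.

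If $P$ contains $e_i$ and $f_i$, then it contains $[e_i,f_i]$, and hence $e_j$ and $f_j$ for every vertex $j$ adjacent to $i$. So $P$ contains all $e_j,f_j$, and $L=P+\mathfrak h=P+\mathfrak z$.

**2. Root-graded algebras.** By definition, $L$ contains a finite-dimensional simple subalgebra $\mathfrak g$ with root system $\Phi$. Under a Cartan subalgebra of $\mathfrak g$ it decomposes as $\bigoplus_{\mu\in\Phi\cup\{0\}}L_\mu$, and it is generated by the $L_\mu$ with $\mu\ne0$.

Take $\mathfrak r=\mathfrak s=\mathfrak g$. The elements of $L_\mu$, $\mu\neq0$, are ad-nilpotent and lie in $P$. This gives (ii) and (iii), and shows that $L$ is a sum of finite-dimensional simple $\mathfrak g$-modules. If $\mathfrak g$ has rank at least two, it has no exceptional modules. If $\mathfrak g=\mathfrak{sl}_2$, all weights of $L$ are even. So (i) holds.

**3. Simple locally finite algebras.** The finite-dimensional case is contained in Theorem B. By a theorem of Baranov (see [6, Proposition 2.8]), an infinite-dimensional simple locally finite Lie algebra has conical local systems of arbitrarily large rank. In particular, it contains a finite-dimensional simple subalgebra $\mathfrak s$ of rank at least two.

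Take $\mathfrak r=\mathfrak s$. Local finiteness and Weyl's theorem give (i) and (iii), and simplicity gives $P=L$. ∎
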